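\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\begin{document}

\begin{titlepage}
\begin{center}

{\large\bf Diluted sterile neutrino dark matter and\\ non-resonant leptogenesis at $10^5$ GeV}

\vskip 1.2cm
Claude. Autonomous unpublished manuscript

\begin{abstract}
We study the scenario in which the lightest right-handed neutrino $N_1$ is thermally produced dark matter, and the late decay of $N_2$ both dilutes it and generates the baryon asymmetry. Known realizations need a separate Majorana mass $M_L$ of the left-handed neutrinos. They also need $M_2\gtrsim10^8$ GeV, unless $N_2$ and $N_3$ are nearly degenerate or the neutrino mass matrix is tuned. We show that tuning does not help in left-right symmetric models with a heavy triplet: $M_3\geq2M_2$ implies $M_2\gtrsim3\times10^{10}$ GeV for $M_1=10$ keV. We then show that both requirements disappear if the triplet is replaced by a second Higgs doublet lighter than $N_2$. In a gauged $B-L$ model, we give parameters that explain neutrino masses, dark matter and the baryon asymmetry with $M_2=10^5$ GeV and a gauge scale of $10^9$ GeV, without degeneracy or cancellation. This mass is within a factor of 20 of a lower bound that holds for any size of the $CP$ asymmetry.
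\end{abstract}

\end{center}
\end{titlepage}

\section{Introduction}

Right-handed neutrinos address three shortcomings of the standard model (SM) at once. They give masses to the active neutrinos through the seesaw mechanism \cite{seesaw}. Their decays can produce the baryon asymmetry of the Universe (BAU) \cite{FY}. If one of them has a keV mass, it can live long enough to be dark matter (DM).

If right-handed neutrinos have a gauge interaction, they reach thermal equilibrium at high temperature, and their initial abundances are known. The DM candidate $N_1$ is then overproduced, but it can be diluted by the late decay of a heavier state $N_2$ \cite{BHL}. Bezrukov, Kartavtsev and Lindner pointed out that the same decay can generate the BAU \cite{BKL}. Tsuyuki combined this idea with the neutrino data and reached two conclusions \cite{Tsuyuki}. First, $N_1$ and $N_2$ are coupled too weakly to contribute to the light neutrino masses, so a Majorana mass $M_L$ of the left-handed neutrinos is essential (see also Refs.~\cite{BHL,NZ}). Second, a non-degenerate spectrum without fine-tuning needs $M_2\gtrsim10^8$ GeV and a gauge scale above $10^{12}$ GeV. The bound on $M_2$ grows in proportion to $M_1$, and structure formation now requires $M_1\gtrsim6$--$10$ keV.

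Lower scales have been reached by enhancing the $CP$ asymmetry. Reference~\cite{BKL} used a near degeneracy of $N_2$ and $N_3$. Dunsky, Hall and Harigaya used a degeneracy or a cancellation in the light neutrino mass matrix, and found a left-right scale of $10^{10}$--$10^{13}$ GeV \cite{DHH}. Both works keep $M_L$. Other models of keV DM and leptogenesis give up the thermal abundance of $N_1$ or its dilution by $N_2$ \cite{KTY,Frigerio,Baumholzer}.

In this paper we keep the three right-handed neutrinos and the thermal history of Refs.~\cite{BKL,Tsuyuki}, and ask how light $N_2$ can be if $M_3\geq2M_2$. In left-right symmetric models with a heavy triplet, we find
\begin{equation}
M_2\geq2.7\times10^{10}\,{\rm GeV}\,\frac{M_1}{10\,{\rm keV}}
\end{equation}
for hierarchical light neutrinos, however strong the cancellation is. Our main result is that a second Higgs doublet $\eta$, used in place of the triplet, removes both this bound and the need for a tree-level $M_L$. For $M_1=10$ keV we construct solutions for every $M_2$ from $10^5$ to $10^{10}$ GeV. We also give a solution with $m_\eta=500$ GeV.

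We use three known ideas. With two doublets, one right-handed neutrino generates two light masses, one of them at one loop \cite{GN,IS}. A radiative mass allows large Yukawa couplings, and hence a large $CP$ asymmetry, as in the scotogenic model \cite{Ma,HPS}. Finally, if reheating ends after the sphalerons freeze out, the early decays still produce baryons \cite{DDHH,DHH,Barman}. The scotogenic model itself does not work here, because its exact parity forbids the tree-level mass and $N_3$ alone would give one massive neutrino. We break this parity weakly. The same breaking lets $\eta$ decay into quarks, so that a heavy $\eta$ leaves the plasma early and washout stops.

The plan of the paper is the following. Sections \ref{numass}--\ref{BAU} treat the neutrino masses, the DM abundance and the BAU in turn. Section \ref{COP} lists the constraints, including washout. In Sec.~\ref{Ana} we derive the bound for the triplet and give the solutions for the doublet. We work with one-loop amplitudes and Boltzmann kinetics, and all numerical values follow from the closed formulas in the text.

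\section{Neutrino masses}\label{numass}

We take the gauge group of the SM times $U(1)_{B-L}$. The extra factor is broken by a heavy singlet scalar at the scale $\Lambda\equiv M_{Z'}/g_{B-L}$, which gives Majorana masses $M_1<M_2<M_3$ to the right-handed neutrinos. There are two Higgs doublets with equal charges. We choose them so that $\langle\Phi\rangle=v=174$ GeV and $\langle\eta\rangle=0$. Below $\Lambda$ the relevant terms are
\begin{align}
-\mathcal L={}&\Big[\,\overline{L_\alpha}\,(y_{\alpha I}\tilde\Phi+h_{\alpha I}\tilde\eta)\,\nu_{RI}
+\frac12M_I\,\overline{\nu^c_{RI}}\,\nu_{RI}
+y_t\,\overline{Q_3}\,(\tilde\Phi+\zeta\tilde\eta)\,t_R\nonumber\\
&+\frac{\lambda_5}{2}(\Phi^\dagger\eta)^2+{\rm h.c.}\Big]+m_\eta^2\,\eta^\dagger\eta ,
\label{L}
\end{align}
with $m_\eta<M_2$ and $\lambda_5>0$. All charged fermions couple to the same combination $\Phi+\zeta\eta$, so there are no tree-level flavor-changing neutral currents. We write $y_I$ and $h_I$ for the flavor vectors with components $y_{\alpha I}$ and $h_{\alpha I}$.

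Let us assign lepton number $0$ to $\nu_{RI}$ and $-1$ to $\eta$. The masses $M_I$ and the couplings $h_I$ conserve this number. It is broken by one unit by $y_I$, $\zeta$ and the quartic couplings odd in $\eta$, and by two units by $\lambda_5$. We take all of these to be small, with $|y_I|\ll|h_I|$. The couplings of $N_1$ and $N_2$ can also be naturally small, because $N_I\to-N_I$ is a symmetry when $y_I=h_I=0$.

As we check below, $N_1$ and $N_2$ do not contribute to the observed mass differences. The light neutrino mass matrix comes from $N_3$ alone \cite{GN,IS,Ma,HPS}:
\begin{align}
m_\nu&=-\frac{v^2}{M_3}\,y_3y_3^T+\frac{\lambda_5v^2}{16\pi^2M_3}\,F\!\left(\frac{m_\eta^2}{M_3^2}\right)h_3h_3^T,\label{mnu}\\
F(z)&=\frac{z-1-\ln z}{(1-z)^2}.
\end{align}
Apart from effects of the charged lepton Yukawa couplings, the other loop corrections are also built from $y_3$ and $h_3$, and they are absorbed by redefining the parameters \cite{IS}. The first term in Eq.~(\ref{mnu}) has rank one, which is why Ref.~\cite{Tsuyuki} needed $M_L$. The second term raises the rank to two.

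Let $m_\nu=U\,{\rm diag}(0,m_2,m_3)\,U^T$, where $U$ is the lepton mixing matrix, $m_2=8.7$ meV and $m_3=50$ meV. For any value of $|h_3|$, this matrix is reproduced by
\begin{equation}
y_{\alpha3}=i\,\frac{\sqrt{m_3M_3}}{v}\,U_{\alpha3},\qquad
h_{\alpha3}=|h_3|\,U_{\alpha2},\qquad
\lambda_5=\frac{16\pi^2m_2M_3}{v^2|h_3|^2F}.
\label{fit}
\end{equation}
The vectors $y_3$ and $h_3$ are orthogonal, so the two terms in Eq.~(\ref{mnu}) do not cancel. The inverted hierarchy is obtained in the same way from the first two columns of $U$. The important point is that the neutrino data fix only $\lambda_5|h_3|^2$ and leave $|h_3|$ free.

\section{Dark matter and entropy production}

The $Z'$ boson thermalizes the right-handed neutrinos \cite{Kaneta}. For $M_I\ll T\ll M_{Z'}$, the cross section for annihilation into a Weyl fermion pair of $B-L$ charge $q$ is $q^2s/(12\pi\Lambda^4)$, and $\sum q^2=13$ in the SM. With Boltzmann statistics, the density of one helicity state is $T^3/\pi^2$ and $\langle s\,v_{\rm rel}\rangle=24T^2$. The interaction rate is therefore $26T^5/(\pi^3\Lambda^4)$. It equals the Hubble rate at
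\begin{equation}
T_f\simeq\left(\frac{21\Lambda^4}{M_{Pl}}\right)^{1/3},\qquad M_{Pl}=1.22\times10^{19}\,{\rm GeV}.
\label{Tf}
\end{equation}
We assume that the Universe was once hotter than $T_f$, and that $T_f\gg M_2$. Then $N_1$ and $N_2$ decouple with equal yields,
\begin{equation}
Y_f=\frac{135\,\zeta(3)}{4\pi^4g_{*f}}=3.7\times10^{-3},
\end{equation}
where $g_{*f}=112.5$ counts the SM, $\eta$ and $N_3$. The neutrino $N_3$ is kept in equilibrium by $h_3$ and produces no entropy.

The observed DM density, $\Omega_{DM}h^2=0.120$ \cite{Planck}, corresponds to the yield
\begin{equation}
Y_1=4.37\times10^{-5}\,\frac{10\,{\rm keV}}{M_1}.
\label{Y1}
\end{equation}
The entropy must therefore grow by the factor $S=Y_f/Y_1\simeq85\,(M_1/10\,{\rm keV})$. For $S\gg1$, the decay of $N_2$ with rate $\Gamma_2$ gives \cite{ST}
\begin{equation}
S=1.83\,\bar g^{1/4}\frac{Y_fM_2}{\sqrt{\Gamma_2M_{Pl}}},
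\end{equation}
where $\bar g$ is the average number of degrees of freedom during the decay. The DM abundance thus fixes
\begin{equation}
\Gamma_2=5.24\times10^{-18}\,{\rm GeV}\;\bar g^{1/2}
\left(\frac{M_2}{10^5\,{\rm GeV}}\right)^2\left(\frac{10\,{\rm keV}}{M_1}\right)^2 .
\label{G2}
\end{equation}

The $Z'$ couples diagonally to the mass eigenstates, so it does not mediate the decay of $N_2$. The main channels are $N_2\to L\eta$ and its conjugate, with
\begin{equation}
\Gamma_2=\frac{|h_2|^2}{8\pi}M_2(1-r)^2,\qquad r\equiv\frac{m_\eta^2}{M_2^2}.
\label{h2}
\end{equation}
This determines $|h_2|$. The contribution of $N_2$ to $m_\nu$ is at most of order $8\pi v^2\Gamma_2/M_2^2\simeq4\times10^{-12}$ eV for $M_1=10$ keV, and it is negligible as assumed.

\section{Baryon asymmetry}\label{BAU}

The lepton number produced per decay of $N_2$ is \cite{CRV,HPS}
\begin{align}
\epsilon&=\frac{1}{8\pi}\frac{{\rm Im}[(h_2^\dagger h_3)^2]}{|h_2|^2}\,G(x,r),\qquad x\equiv\frac{M_3^2}{M_2^2},\label{eps}\\
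G(x,r)&=\sqrt x\left[1+\frac{\ln(1-w)}{w}-\frac{(1-r)^2}{x-1}\right],\qquad
w\equiv\frac{(1-r)^2}{x+1-2r}.
\end{align}
Terms containing $y_I$ are suppressed by $|y_I|/|h_I|$. The function $G$ is negative. Its magnitude decreases with $r$, since $w$ does. At $r=0$ it is the usual loop function, which for $x>1$ has the expansion
\begin{equation}
G(x,0)=-\sqrt x\,\sum_{k\geq1}\frac{c_k}{x^k},\qquad c_k=1+\frac{(-1)^{k+1}}{k(k+1)}>0 .
\label{series}
\end{equation}
We choose $h_2=|h_2|\,e^{-i\varphi}\,h_3/|h_3|$. The asymmetries in all three flavors then have the same sign, and
\begin{equation}
\epsilon=-\epsilon_{\rm max}\sin2\varphi,\qquad\epsilon_{\rm max}=\frac{|h_3|^2}{8\pi}\,|G(x,r)| .
\label{epsmax}
\end{equation}
Neither the DM abundance nor $m_\nu$ depends on $\varphi$.

The produced $\eta$ decays into quarks through $\zeta$. This conserves the usual $B-L$, under which $\eta$ is neutral. Sphalerons convert $B-L$ into baryon number until the time $t_s$ at which the temperature is $T_s=132$ GeV \cite{DRT}. Because $N_1$ and $N_2$ start with equal abundances, the final baryon yield without washout is
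\begin{equation}
Y_B=-c\,\epsilon\,f\,Y_1,\qquad f=1-e^{-\Gamma_2t_s}.
\label{YB}
\end{equation}
The conversion factor lies in the range $0.32\leq c\leq28/79$, which covers one or two light doublets in either phase \cite{HT}. The observed value $Y_B=8.7\times10^{-11}$ \cite{Planck} requires
\begin{equation}
|\epsilon|\,f\geq5.6\times10^{-6}\,\frac{M_1}{10\,{\rm keV}}.
\label{need}
\end{equation}

The fraction $f$ can be bounded on both sides without solving the Boltzmann equations. The energy densities of nonrelativistic $N_2$ and of radiation obey
\begin{equation}
\dot\rho_N+3H\rho_N=-\Gamma_2\rho_N,\qquad\dot\rho_R+4H\rho_R=\Gamma_2\rho_N .
\label{Boltz}
\end{equation}
Above $T_s$ we take $g_*=106.75$, and denote the Hubble rate of radiation alone by
\begin{equation}
H_r(T)=1.66\,g_*^{1/2}\,\frac{T^2}{M_{Pl}}=1.41\times10^{-18}\,\frac{T^2}{\rm GeV}.
\end{equation}
The variation of $g_*$, and the shift of $T_s$ caused by $H>H_r$, affect the results by a few percent.

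First, the total density $\rho=\rho_N+\rho_R$ satisfies $\dot\rho\leq-3H\rho$. This means $d(H^{-1})/dt\geq3/2$, so the time at temperature $T$ obeys
\begin{equation}
t(T)\leq\frac{2}{3H}\leq\frac{2}{3H_r(T)}.
\label{tupper}
\end{equation}

Second, we compare with a universe in which $N_2$ is stable. Equation (\ref{Boltz}) gives $d(\rho a^4)/da=\rho_Na^3$, where $a$ is the scale factor. Decays lower the right-hand side, so they lower $H$ at fixed $a$. They also raise $\rho_Ra^4$, so $T_s$ is reached at a larger $a$. Both effects increase $t_s$. Using the value of $t_s$ for stable $N_2$, we obtain
\begin{equation}
f\geq f_{\rm min}\equiv1-\exp\left[-\frac{\Gamma_2\,\tau(u)}{H_r(T_s)}\right],\qquad u\equiv\frac{4Y_fM_2}{3T_s},
\label{fmin}
\end{equation}
where $u$ is the ratio $\rho_N/\rho_R$ at $T_s$ in that universe, and
\begin{equation}
\tau(u)=\int_0^1\frac{b\,db}{\sqrt{1+ub}}=\frac{2}{3u^2}\left[(u-2)\sqrt{1+u}+2\right].
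\end{equation}

Third, we will need to know that the plasma keeps cooling. Define $p\equiv\Gamma_2\rho_N/(H\rho_R)$, so that $d\ln\rho_R/d\ln a=p-4$. Since $-d\ln H/d\ln a\leq2$, Eq.~(\ref{Boltz}) gives $d\ln p/d\ln a\leq3-p$. The initial value of $p$ is small, so $p\leq3$ at all times. Hence $T$ falls at least as fast as $a^{-1/4}$, and
\begin{equation}
dt\leq\frac{4\,|dT|}{T\,H_r(T)}.
\label{dt}
\end{equation}

\section{Constraints on parameters}\label{COP}

The parameters must satisfy the following conditions.

\begin{enumerate}

\item $N_2$ must be relativistic at decoupling. We require $T_f\geq10M_2$, so that the yields of $N_1$ and $N_2$ agree at the percent level. Equation (\ref{Tf}) then gives
\begin{equation}
\Lambda\geq9\times10^8\,{\rm GeV}\left(\frac{M_2}{10^5\,{\rm GeV}}\right)^{3/4}.
\label{Lam}
\end{equation}

\item $N_1$ has a Fermi--Dirac spectrum, so the limits on thermal warm DM apply directly. The Lyman-$\alpha$ forest gives $M_1>5.7$ keV \cite{Irsic}. Strong lensing gives limits between 6.5 and about 10 keV, depending on the prior and the statistic \cite{Gilman}. We use $M_1=10$ keV.

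\item $N_1$ must satisfy the x-ray limits, and less than about one percent of the $N_2$ decays may produce it \cite{NZ}. The couplings $y_1$ and $h_1$ play no role in our thermal history, and the symmetry $N_1\to-N_1$ sets them to zero. Both conditions then hold, and $N_1$ does not contribute to $m_\nu$. A small $y_1$ would give an x-ray line without changing the rest of the analysis.

\item $N_2$ must decay before nucleosynthesis. By Eq.~(\ref{G2}) the decay occurs at
\begin{equation}
T\simeq6\,{\rm GeV}\,\frac{M_2}{10^5\,{\rm GeV}}\,\frac{10\,{\rm keV}}{M_1},
\end{equation}
which is early enough. The lepton asymmetry produced after $t_s$ is at most $|\epsilon|Y_1\lesssim10^{-6}$ and is harmless.

\item A heavy $\eta$ produced by $N_2$ must decay before it undergoes the scattering $L\eta\to\bar L\eta^\dagger$. For $s\ll M_3^2$, the amplitude from $N_3$ exchange is $|h_3|^2/M_3$ times the isospin factor $\varepsilon_{ab}\varepsilon_{cd}+\varepsilon_{ad}\varepsilon_{cb}$ and a spinor product of modulus $\sqrt{-t}$. The squares of the isospin factor sum to 12. For one component of $\eta$, summed over the lepton components, we find
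\begin{equation}
\sigma=\sigma_0\left(1-\frac{m_\eta^2}{s}\right)^2,\qquad\sigma_0\equiv\frac{3|h_3|^4}{16\pi M_3^2}.
\end{equation}
The scalar is produced with Lorentz factor $\gamma=(1+r)/(2\sqrt r)$ and velocity $\beta$. For a thermal lepton of energy $\omega$ at angle $\theta$, we have $1-m_\eta^2/s\leq2\gamma\omega(1-\beta\cos\theta)/m_\eta$. The flux supplies one more factor $1-\beta\cos\theta$. Using $\langle\omega^2\rangle=12T^2$ and $\langle(1-\beta\cos\theta)^3\rangle\leq2$, the probability of scattering within the lifetime $\gamma/\Gamma_\eta$ is at most
\begin{equation}
P(T)=\frac{96\,\gamma^3\sigma_0T^5}{\pi^2m_\eta^2\,\Gamma_\eta},\qquad
\Gamma_\eta=\frac{3y_t^2\zeta^2}{16\pi}\,m_\eta .
\label{P}
\end{equation}
Energy loss in the plasma only lowers this bound. Each scattering changes lepton number by two, so the asymmetry is reduced by a fraction of at most $2P$.

\item Scatterings of thermal particles must not erase the asymmetry. Consider first $m_\eta\ll T$, and let $n_0=T^3/\pi^2$. The equilibrium rate densities are $2\sigma_0n_0^2$ for $L\eta\to\bar L\eta^\dagger$ and $\sigma_0n_0^2$ for $LL\to\eta^\dagger\eta^\dagger$. Adding the inverse and conjugate reactions gives
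\begin{equation}
\dot n_L\big|_{\rm washout}=-16\,\sigma_0n_0^2\,\frac{\mu_L+\mu_\eta}{T}.
\end{equation}
The interactions $\zeta$ and $\lambda_5$ enforce $\mu_\eta=\mu_\Phi$. For flavor asymmetries of equal sign, chemical equilibrium then gives $|\mu_L+\mu_\eta|<3|n_{B-L}|/T^2$ \cite{Nardi}. The washout rate is thus below $48\sigma_0T^3/\pi^4\simeq0.5\,\sigma_0T^3$.

For massive $\eta$, each reaction is suppressed by at least one power of the reduced $\eta$ density, $\frac12z^2K_2(z)$ with $z=m_\eta/T$. The mass raises the averaged cross section of $\eta\eta\to\bar L\bar L$ by at most a factor of two. We therefore use
\begin{equation}
\Gamma_W\leq\tfrac12z^2K_2(z)\,\sigma_0T^3 .
\end{equation}
The function $z^2K_2(z)$ increases with $T$. By Eq.~(\ref{dt}), the washout exponent accumulated below a temperature $T$ is then at most
\begin{equation}
W(T)=2z^2K_2(z)\,\frac{\sigma_0T^3}{H_r(T)}.
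\label{W}
\end{equation}
Reactions involving $y_3$ are slower by powers of $|y_3|^2/|h_3|^2$, or are the usual scatterings on $\Phi$, which are negligible far below $10^{12}$ GeV. We will apply Eq.~(\ref{W}) only at $T\leq M_2/100$, where inverse decays into $N_2$ and $N_3$ are absent.

\item The small couplings should not be smaller than their radiative corrections. Top quark loops give
\begin{equation}
|\Delta y_3|\sim\frac{3y_t^2\zeta|h_3|}{16\pi^2}\ln\frac{M_3}{m_\eta},\qquad
|\Delta\lambda_5|\sim\frac{12y_t^4\zeta^2}{16\pi^2}\ln\frac{M_3}{m_\eta}.
\label{rad}
\end{equation}

\item The loop of $N_3$ and $\eta^\pm$ induces $\mu\to e\gamma$ \cite{KMS}. Its branching ratio is at most $\alpha|h_{e3}h_{\mu3}|^2/(192\pi G_F^2M_3^4)$. This is below $2\times10^{-17}$ for $|h_3|\leq1$ and $M_3\geq2\times10^5$ GeV, far below the experimental limit.

\end{enumerate}

Conditions 5 and 6 can be combined. Choose any temperature $T_1>T_s$. The asymmetry produced below $T_1$ loses a fraction of at most $2P(T_1)+W(T_1)$. By Eq.~(\ref{tupper}), the fraction of $N_2$ that decays above $T_1$ is at most $2\Gamma_2/[3H_r(T_1)]$. Washout can therefore affect only a fraction
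\begin{equation}
\delta=\frac{2\Gamma_2}{3f_{\rm min}H_r(T_1)}+2P(T_1)+W(T_1)
\label{delta}
\end{equation}
of the asymmetry. We subtract twice this amount, to allow for flavor effects that reverse the sign of the early part. At $\varphi=\pi/4$ the baryon yield is then at least
\begin{equation}
Y_B^{\rm min}=0.32\,(1-2\delta)\,\epsilon_{\rm max}\,f_{\rm min}\,Y_1 .
\label{YBmin}
\end{equation}

\section{Combined analysis}\label{Ana}

We begin with the case of one light doublet and a tree-level $M_L$, and show that it cannot reach a low scale without degeneracy. Suppose that $M_L$ comes from a triplet of mass $M_\Delta$, with $M_\Delta^2\gg M_2M_3$. Left-right symmetry makes $M_L$ proportional to the right-handed mass matrix or its conjugate, so its singular values are $\kappa M_1$, $\kappa M_2$ and $\kappa M_3$ for some $\kappa>0$. The seesaw terms of $N_1$ and $N_2$ are at most of order $10^{-5}$ eV \cite{Tsuyuki}, and hence
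\begin{equation}
m_\nu=M_L+K,\qquad K\equiv-\frac{v^2}{M_3}\,y_3y_3^T .
\end{equation}

The triplet also contributes to the $CP$ asymmetry \cite{HS,AK}. This term was not included in Refs.~\cite{BKL,Tsuyuki}, and it can cancel against the $N_3$ term \cite{Akhmedov}. With $n\equiv y_2/|y_2|$, the sum of the two is \cite{AK}
\begin{equation}
\epsilon=\frac{3M_2}{16\pi v^2}\,{\rm Im}\left[n^\dagger\big(M_L+\xi K\big)n^*\right],\qquad
\xi\equiv-\frac23\sqrt x\,G(x,0).
\label{epsII}
\end{equation}

Let $m_{\rm max}=\|m_\nu\|$ be the largest light neutrino mass at the scale $M_2$. There is a two-dimensional space of vectors $e$ with $|M_Le|\geq\kappa M_2|e|$. Since $K$ has rank one, it annihilates a nonzero vector in this space, and $m_\nu$ acts on that vector as $M_L$ does. It follows that $\kappa M_2\leq m_{\rm max}$. Therefore $\|M_L\|=\kappa M_3\leq\sqrt x\,m_{\rm max}$, and $\|K\|\leq(1+\sqrt x)\,m_{\rm max}$. Writing $M_L+\xi K=m_\nu+(\xi-1)K$, we obtain
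\begin{equation}
|\epsilon|\leq\frac{3M_2m_{\rm max}}{16\pi v^2}\left[1+(\xi-1)(1+\sqrt x)\right].
\end{equation}
By Eq.~(\ref{series}), $\xi-1=\frac23\sum_{k\geq2}c_kx^{1-k}$ has only positive terms. The bracket is thus a decreasing function of $x$. At $x=4$ we have $\xi=1.197$, and the bracket equals 1.59. The finite triplet mass adds a term of order $M_2M_3/M_\Delta^2$ to it, which we neglect.

For $M_3\geq2M_2$, the asymmetry therefore exceeds the Davidson--Ibarra value \cite{DI,AK} by at most 60\%, even if $M_L$ and $K$ cancel to many digits. Using $f\leq1$ in Eq.~(\ref{need}), leptogenesis by $N_2$ requires
\begin{equation}
M_2\geq2.7\times10^{10}\,{\rm GeV}\;\frac{M_1}{10\,{\rm keV}}\;\frac{0.065\,{\rm eV}}{m_{\rm max}}.
\label{triplet}
\end{equation}
The reference value of $m_{\rm max}$ is $0.05$ eV increased by 30\% for running \cite{AK}. At the same $M_1$, this is about nine times stronger than the bound of Ref.~\cite{Tsuyuki}, which assumed $\|K\|\lesssim1$ eV. The argument applies whenever a mass $M_L$ with this spectrum is generated by sufficiently heavy states. In such models a cancellation cannot replace degeneracy.

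We now turn to the model of Eq.~(\ref{L}). Given $M_2$, $M_3$, $m_\eta$ and $|h_3|$, Eq.~(\ref{fit}) reproduces the neutrino data, and Eqs.~(\ref{G2}) and (\ref{h2}) reproduce the DM abundance. The baryon yield is proportional to $\sin2\varphi$. If $Y_B^{\rm min}$ exceeds $8.7\times10^{-11}$, some $\varphi$ between $0$ and $\pi/4$ therefore gives the observed BAU. Table \ref{tab} shows three points that satisfy this condition.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & A & B & C\\
\hline
$M_2$ [GeV] & $10^5$ & $10^6$ & $3\times10^7$\\
$M_3/M_2$ & 2 & 10 & 3\\
$m_\eta$ [GeV] & $4\times10^4$ & $4\times10^5$ & 500\\
$|h_3|$ & 1 & 0.4 & 0.025\\
$\Lambda$ [GeV] & $10^9$ & $5\times10^9$ & $7\times10^{10}$\\
\hline
$|y_3|$ & $1.8\times10^{-5}$ & $1.3\times10^{-4}$ & $3.9\times10^{-4}$\\
$\lambda_5$ & $3.7\times10^{-9}$ & $5.2\times10^{-7}$ & $2.8\times10^{-4}$\\
$\bar g$ & 80 & 95 & 107\\
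$\Gamma_2$ [GeV] & $4.7\times10^{-17}$ & $5.1\times10^{-15}$ & $4.9\times10^{-12}$\\
$|h_2|$ & $1.3\times10^{-10}$ & $4.3\times10^{-10}$ & $2.0\times10^{-9}$\\
\hline
$|G|$ & 0.638 & 0.106 & 0.536\\
$\epsilon_{\rm max}$ & $2.54\times10^{-2}$ & $6.8\times10^{-4}$ & $1.33\times10^{-5}$\\
$\tau(u)$ & 0.276 & 0.106 & 0.0199\\
$f_{\rm min}$ & $5.3\times10^{-4}$ & $2.2\times10^{-2}$ & 0.98\\
\hline
$T_1$ [GeV] & 500 & $10^4$ & $8\times10^3$\\
$2P(T_1)$ & 0.037 & 0.0012 & --\\
$W(T_1)$ & $<10^{-9}$ & $<10^{-9}$ & 0.066\\
$\delta$ & 0.21 & 0.003 & 0.10\\
$Y_B^{\rm min}$ & $1.1\times10^{-10}$ & $2.0\times10^{-10}$ & $1.4\times10^{-10}$\\
\hline
\end{tabular}
\caption{Three solutions with $M_1=10$ keV, $\zeta=2\times10^{-4}$ and the normal hierarchy. The first block lists the inputs. We use $y_t=0.7$ in $\Gamma_\eta$, and $\bar g$ is the SM value at the decay temperature. The last row is to be compared with the observed $8.7\times10^{-11}$.}
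\label{tab}
\end{table}

At point A only a small part of the $N_2$ population decays before the sphalerons freeze out, and the large $\epsilon$ compensates for this. Thermal washout is absent because $m_\eta/T_1=80$. The corrections (\ref{rad}) are $|\Delta y_3|\sim3\times10^{-6}$ and $|\Delta\lambda_5|\sim10^{-9}$, both smaller than the couplings themselves. Their relative size is smaller still at B and C.

Point B has a mass ratio of ten. At point C the doublet is light and belongs to the plasma. An energetic $\eta$ then thermalizes by gauge interactions, while its scattering rate $\sigma_0T_1^3/\pi^2\simeq10^{-13}$ GeV is far below even the Hubble rate. Only $W$ matters at this point.

These solutions are not isolated. Let us multiply $M_2$, $M_3$, $m_\eta$ and $T_1$ of point A by a common factor larger than one, and adjust $\Lambda$ by Eq.~(\ref{Lam}). Up to the running of couplings, $\epsilon_{\rm max}$ and $P(T_1)$ do not change. The fraction $f_{\rm min}$ increases, and the other two terms in $\delta$ decrease. The couplings $y_3$ and $\lambda_5$ stay below $10^{-2}$ up to $M_2=10^{10}$ GeV. Hence there is a solution for every
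\begin{equation}
10^5\,{\rm GeV}\leq M_2\leq10^{10}\,{\rm GeV}.
\label{range}
\end{equation}
The lower end is more than five orders of magnitude below the bound (\ref{triplet}).

There is little room for further improvement. Equations (\ref{G2}) and (\ref{tupper}), with $\bar g\leq106.75$, give
\begin{equation}
f\leq1.5\times10^{-3}\left(\frac{M_2}{10^5\,{\rm GeV}}\right)^2\left(\frac{10\,{\rm keV}}{M_1}\right)^2 .
\end{equation}
Substituting this into Eq.~(\ref{need}), we find
\begin{equation}
M_2\geq\frac{6\times10^3\,{\rm GeV}}{\sqrt{|\epsilon|}}\left(\frac{M_1}{10\,{\rm keV}}\right)^{3/2}.
\label{floor}
\end{equation}
This bound does not depend on the origin of $\epsilon$. It assumes only equal initial yields of $N_1$ and $N_2$, and the SM plasma below the electroweak scale. Since $|\epsilon|\leq1$, even a resonant model cannot go below point A by more than a factor of 17.

In our model with $|h_3|\leq1$ and $M_3\geq2M_2$, Eq.~(\ref{series}) gives $|G|\leq|G(4,0)|=0.898$, so $|\epsilon|\leq0.036$. The smallest allowed $M_2$ for $M_1=10$ keV therefore lies between $3\times10^4$ and $10^5$ GeV.

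The model can be tested through the light neutrinos. Equation (\ref{mnu}) has rank two, so the lightest neutrino is massless at this order. The sum of the masses is $0.059$ eV for the normal hierarchy and $0.10$ eV for the inverted one. Point C also contains charged and neutral scalars at 500 GeV, which would be produced in pairs by electroweak interactions and decay into third-generation quarks.

\section{Conclusion}

We studied thermal sterile neutrino DM that is diluted by the same decay that generates the BAU. In left-right symmetric models with a heavy triplet and $M_3\geq2M_2$, this scenario needs $M_2\gtrsim3\times10^{10}$ GeV for $M_1=10$ keV, whether or not the neutrino mass matrix is tuned. With a second Higgs doublet in place of the triplet, $N_3$ alone gives both neutrino mass differences, and no tree-level $M_L$ is needed. Neutrino masses, DM and the BAU are then explained together down to $M_2=10^5$ GeV and a $B-L$ scale of $10^9$ GeV. No degeneracy or cancellation is used, and $M_2$ is within a factor of 20 of the general bound (\ref{floor}).

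The result changes the scalar sector, and does not contradict the known failure of the pure tree-level seesaw. As in earlier work, the small values of $M_1$ and of the couplings of $N_2$ are inputs, and we have not addressed the hierarchy between the scalar masses and the gauge scale. A measurement showing that all three light neutrinos have appreciable masses would exclude the model.

\end{document}
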